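\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nbar}{\overline{\mathcal{N}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
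\newcommand{\bbL}{\mathbb{L}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\coker}{\operatorname{coker}}

\title{Hodge structures of $\M_{g,n}(\P^r,d)$: stability and optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mixed Hodge structures on the rational cohomology of $\M_{g,n}(\P^r,d)$ stabilize as $d\to\infty$, as Kannan and Song speculated, and we find the optimal linear stable ranges for all $g,r\geq 1$. Their slopes are $2r$ for cohomological degree, $2r+1$ for the weight filtration, and $r$ for the Hodge filtration. For virtual Hodge numbers, we lower the stability threshold of Kannan and Song from $2d+O(1)$, which was expected to be optimal, to $d+O(1)$. The stabilizing isomorphisms come from the power maps of $\P^r$. Optimality is proved by applying orbifold Riemann--Roch to symmetric powers of the Hodge bundle.
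\end{abstract}

\maketitle

\section{Introduction}

Fix $g,r\geq 1$ and $n\geq 0$ with $2g-2+n>0$, and let $\M(d)=\M_{g,n}(\P^r,d)$ be the stack of smooth $n$-pointed curves of genus $g$ equipped with a morphism of degree $d$ to $\P^r$. (For $(g,n)=(1,0)$, see Remark \ref{rem:10}.) This article concerns the way in which the cohomology of $\M(d)$ depends on $d$. We work over $\C$, and cohomology has rational coefficients.

The Serre characteristic $\se(\M(d))=\sum_i(-1)^i[H^i_c(\M(d))]$ lies in the Grothendieck group $K_0(\mathsf{MHS};\bbS_n)$ of mixed Hodge structures with $\bbS_n$-action. The multiplicity of the Hodge type $(p,q)$ in it is the virtual Hodge number $h^{p,q}_{vir}(\M(d))$. Put
\[ \kappa:=r(g+1)+2g-1+n. \]
Kannan and Song \cite[Theorem B]{KS} proved that
\begin{equation}\label{eqn:virtual}
h^{p,q}_{vir}(\M(d+1))=h^{p-r-1,\,q-r-1}_{vir}(\M(d))
\end{equation}
whenever $p+q>2d+2\kappa+2g$. They speculated that the mixed Hodge structures themselves stabilize, and they expected the slope $2$ in their bound to be optimal \cite[\S1 and \S1.1]{KS}. We confirm the speculation (Theorem \ref{thm:A}), disprove the expectation (Theorem \ref{thm:B}), and show that our own bounds are the best possible linear ones (Theorem \ref{thm:C}).

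To compare different degrees, we compose maps with the endomorphism $[x_0:\cdots:x_r]\mapsto[x_0^m:\cdots:x_r^m]$ of $\P^r$. This defines an $\bbS_n$-equivariant morphism $\Phi_m:\M(d)\to\M(md)$. Its relative cohomology fits into an exact sequence of mixed Hodge structures
\begin{equation}\label{eqn:relative}
\cdots\to H^i(\Phi_m)\to H^i(\M(md))\xrightarrow{\Phi_m^*}H^i(\M(d))\to H^{i+1}(\Phi_m)\to\cdots.
\end{equation}
Throughout, we write
\[ \ell:=d-2g+1,\qquad P=P(d):=r\ell+g-1. \]

\begin{mainthm}\label{thm:A}
Let $d\geq 2g-1$ and $m\geq 1$. If the Hodge type $(p,q)$ occurs in $H^i(\Phi_m)$, then
\begin{equation}\label{eqn:bounds}
i\geq 2P,\qquad p+q\geq 2P+\ell,\qquad \min(p,q)\geq P.
\end{equation}
Consequently, for every $d'\geq d$, the morphisms $\M(d)\to\M(dd')\leftarrow\M(d')$ induce isomorphisms
\begin{align*}
H^i(\M(d))&\cong H^i(\M(d')) &&\text{for } i\leq 2r\ell+2g-4,\\
W_wH^*(\M(d))&\cong W_wH^*(\M(d')) &&\text{for } w\leq (2r+1)\ell+2g-3,\\
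\Gr_F^pH^*(\M(d);\C)&\cong \Gr_F^pH^*(\M(d');\C) &&\text{for } p\leq r\ell+g-2.
\end{align*}
They are $\bbS_n$-equivariant and compatible with cup products, and the first two are isomorphisms of mixed Hodge structures.
\end{mainthm}

The virtual statement holds in all degrees, including those in which $\M(d)$ may be singular.

\begin{mainthm}\label{thm:B}
For every $d\geq 0$, the equality \eqref{eqn:virtual} holds, also as an equality of virtual $\bbS_n$-representations, if
\[ p+q>d+2\kappa+2g-1\qquad\text{or}\qquad \max(p,q)>d+\kappa. \]
\end{mainthm}

The first threshold is lower than that of \cite{KS} by $d+1$. The asymptotic proportion of weights known to be stable thus rises from $r/(r+1)$ to $(2r+1)/(2r+2)$.

\begin{mainthm}\label{thm:C}
The following hold for all $g$, $n$ and $r$ as above.
\begin{enumerate}
\item Let $d=2g-1$. Then \eqref{eqn:virtual} fails at $p=q=d+\kappa$, where $p+q=d+2\kappa+2g-1$. For every $m\geq2$, the type $(P,P)$ occurs in $H^{2P}(\Phi_m)$.
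\item For every $d$ in some infinite arithmetic progression, \eqref{eqn:virtual} fails at $(d+\kappa,q)$ for some $q\geq0$, and
\[ \dim\Gr_F^{P(d)}H^i(\M(d);\C)\neq\dim\Gr_F^{P(d)}H^i(\M(d+1);\C) \]
for some $i\leq 2P(d)+4g-3+n$.
\end{enumerate}
\end{mainthm}

By (1), none of the constant terms in \eqref{eqn:bounds} or in Theorem \ref{thm:B} can be improved. By (2) and Poincar\'e duality, none of the slopes can be improved, even for large $d$, and the bounds on the Hodge filtration are attained infinitely often. If finitely many $d$ are discarded, the bounds on degree and weight may still move by a bounded amount. We do not determine this amount in general, but we do so for virtual Hodge numbers in genus one and two.

\begin{mainthm}\label{thm:D}
Let $g\in\{1,2\}$. For all sufficiently large $d$, the equality \eqref{eqn:virtual} holds when $p+q>d+2\kappa$. It fails at $(p,q)=(d+\kappa,\kappa)$ for infinitely many $d$.
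\end{mainthm}

Finally, \cite[Theorem A]{KS} shows that a certain transform of the generating function of Serre characteristics is rational. After specializing by $\chi_u(H):=\sum_p\dim\Gr_F^p(H_\C)\,u^p$, no transform is needed.

\begin{mainprop}\label{prop:E}
The series $\sum_{d\geq0}\chi_u(\se(\M(d)))\,t^d$ is a rational function of $u$ and $t$.
\end{mainprop}

\subsection{Sample calculations}
Let $\bbL=[\QQ(-1)]$. The failure of \eqref{eqn:virtual} is measured by
\[ \Delta_d:=\se(\M(d+1))-\bbL^{r+1}\se(\M(d)). \]
Take $g=n=1$ and $r=2$, so that $\kappa=6$. For odd $d\geq3$, \cite[Corollary D]{KS}, Lemma \ref{lem:sign} below and the Eichler--Shimura isomorphism give
\[ \Delta_d=-(\bbL^2+\bbL+1)(\bbL^3-\bbL)(\bbL+1)(1+\mathsf{S}[d+1]), \]
where $\mathsf{S}[d+1]$ is the Hodge structure of cusp forms of weight $d+1$, of types $(d,0)$ and $(0,d)$. When $d=11$, the top weight is $23$ and includes the type $(17,6)$. The bound of \cite[Theorem B]{KS} on this weight is $36$, and that of Theorem \ref{thm:B} is $24$.

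For $g=r=2$ and $n=0$ we have $\kappa=9$, and Theorem \ref{thm:C}(1) predicts that $\Delta_3$ has top weight $24$. Indeed \cite[Table 2]{KS} gives $\Delta_3=\bbL^{12}+\cdots$.

\subsection{Power maps and base points}
We regard $\M(d)$ as the complement of the locus of quasimaps with a base point, and resolve that locus by alternating configurations of base points. Raising sections to the $m$th power does not change their set of common zeros, so $\Phi_m$ acts on the resolution. Where the base points impose independent conditions, it multiplies Thom classes by powers of $m$. The remaining loci are controlled by Martens' theorem.

The alternating part of the cohomology of the $k$th power of a curve $C$ has weights at most $k+1$, whereas dimension alone allows $2k$. This is what halves the slope of the virtual bound.

\subsection{The role of the Hodge bundle}
The extremal unstable classes lie in the cohomology of $\M_{g,n}$ with coefficients in large symmetric powers of $H^1(C)$, and we must show that they do not cancel. This reduces to the nonvanishing of Euler characteristics of symmetric powers of the dual Hodge bundle on $\Mbar_g$. We show that their generating function has a pole at $e^{2\pi i/6g}$. It comes only from curves with $g$ cyclically permuted elliptic tails, so it can be computed exactly.

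\subsection{Related work}
Segal \cite{Segal} proved that the space of holomorphic maps from a fixed curve to $\P^r$ approximates the space of continuous maps in a range of slope $2r-1$; see also \cite{KM}. Aumonier \cite{Aumonier} extended this comparison to families of curves, in integral homology and in degrees $i<(2r-1)(d-2g)+2r-5$. Since the power maps of $\P^r$ are rational homotopy equivalences, his theorem leads to the first isomorphism of Theorem \ref{thm:A} in that smaller range. Our proof does not use continuous maps.

The resolution in \S\ref{sec:quasimaps} is the one used by Banerjee \cite{Banerjee}, and is a form of the image-computing spectral sequence of Goryunov and Mond \cite{GM}. For a fixed curve, Banerjee computes the columns with at most $d-2g$ base points, together with their weights. We need in addition the comparison maps $\Phi_m$ and estimates on the columns that involve special line bundles. The use of quasimaps over the relative Picard stack follows \cite{KS}, where Picard stacks of different degrees are compared by tensor powers, as in \cite{BMSY}. In genus zero the cohomology is independent of $d\geq1$; see \cite{GP,FW}.

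The slope in Theorem \ref{thm:B} is a Hodge-theoretic counterpart of the square-root error term in Wan's count of points of $\P^r$ over a function field \cite{Wan}. Proposition \ref{prop:formula} is a version in families of his formula for the height zeta function; see also \cite{Maruyama}. Kawasaki's formula was used to compute Euler characteristics on $\Mbar_{1,n}$ by Lee \cite{Lee}.

\section{Quasimaps and base points}\label{sec:quasimaps}

Write $B=\M_{g,n}$ and $b=3g-3+n$, and let $\pi:\calC\to B$ be the universal curve. Put $\V=R^1\pi_*\QQ$ and $\V_a=\Sym^a\V$, with $\V_a=0$ for $a<0$. Using level structures, we write $B$ as the quotient of a smooth quasi-projective variety by a finite group. All stacks $Y\to B$ below are quasi-projective over $B$. Their cohomology is therefore the invariant part of the cohomology of a variety, and we may use mixed Hodge modules \cite{Saito}. The constructions of \S\S\ref{sec:quasimaps}--\ref{sec:virtual} are $\bbS_n$-equivariant.

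We say that a mixed Hodge structure is \emph{built from} a list of others if it is an iterated extension of subquotients of them.

\subsection{Alternating cohomology}
The group $H^j_c(Y,\V_a)$ vanishes for $j>2\dim Y$. By the degeneration of the Leray spectral sequence for a smooth projective morphism, it is a subquotient of $H^{j+a}_c(Y\times_B\calC^a)$, where powers of $\calC$ are fibered over $B$. Applying \cite[8.2.4]{Deligne} to a compactification and its boundary, we see that its Hodge types satisfy
\begin{equation}\label{eqn:deligne}
0\leq p,q\leq a+\min(j,\dim Y),\qquad p+q\leq a+j.
\end{equation}
Let $F_k\subset\calC^k$ be the complement of the diagonals. A superscript $\sgn$ denotes the sign-isotypic part for $\bbS_k$.

\begin{lem}\label{lem:sign}
There is a spectral sequence of mixed Hodge structures converging to $H^j_c(Y\times_BF_k)^{\sgn}$, whose terms of total degree $j$ are
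\[ H_c^{j-k+1}(Y,\V_{k-1}),\qquad H_c^{j-k}(Y,\V_k\oplus\V_{k-2}(-1)),\qquad H_c^{j-k-1}(Y,\V_{k-1}(-1)). \]
If $(p,q)$ occurs in $H^j_c(Y\times_BF_k)^{\sgn}$, then $p,q\leq\dim Y+k$ and $p+q\leq j\leq 2\dim Y+k+1$.
\end{lem}

\begin{proof}
Every point on a diagonal is fixed by a transposition. The union of the diagonals therefore has no alternating cohomology with compact supports, and we may replace $F_k$ by $\calC^k$. The alternating part of $H^*(C)^{\otimes k}$ is exterior on $H^0\oplus H^2$ and symmetric on $H^1$. So the Leray spectral sequence over $Y$ has the stated terms, and the bounds follow from \eqref{eqn:deligne}.
\end{proof}

\subsection{Special line bundles}
Let $\Pic^e\to B$ be the relative Picard scheme of degree $e$. Let $\Q_e\to B$ be the relative Quot scheme of \emph{quasimaps} $(L,s)$, where $L$ has degree $e$ and $s=[s_0:\cdots:s_r]\in\P(H^0(L)^{\oplus r+1})$. It is empty for $e<0$. Let $W_{e,h}\subset\Pic^e$ be the locus where $h^0(L)=h$. Over it, $\Q_e$ is an \'etale-locally trivial bundle with fiber $\P^{(r+1)h-1}$, to which the Leray--Hirsch theorem applies rationally.

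The locus $\Q_e^{\circ}\subset\Q_e$ where $h^1(L)=0$ is open, and is empty for $e<g$. It is smooth of pure dimension
\[ D(e):=b+(r+1)e-r(g-1). \]
Its complement $\Q_e^{sp}$ lies over the strata with $h>h_e:=\max(0,e+1-g)$. We call these strata \emph{special}. They are empty unless $0\leq e\leq2g-2$ and $h\leq g$.

\begin{lem}\label{lem:martens}
A special stratum satisfies $\dim W_{e,h}\leq b+e-2h+2$. For $0\leq e\leq 2g-2$, equality holds exactly when $h=h_e+1$, and then $W_{e,h}$ is isomorphic to a dense open substack of $\Sym_B^{\min(e,2g-2-e)}\calC$. In particular,
\[ \dim\Q_e^{sp}\leq b+e+(r-1)g+1. \]
\end{lem}

\begin{proof}
Serre duality preserves $e-2h$ and $h-h_e$, so assume $e\leq g-1$. The case $h=1$ is clear. For $h\geq2$, the theorems of Clifford and Martens \cite[IV.5.1]{ACGH} bound the dimension of the fiber over $C$ by $e-2h+2$, with strict inequality unless $C$ is hyperelliptic. Such strata occur only for $g\geq3$, when the hyperelliptic locus has positive codimension. For the last claim, add $(r+1)h-1$ and use $h\leq g$.
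\end{proof}

\subsection{The base point resolution}
Let $\jmath:\M(d)\hookrightarrow\Q_d$ be the open locus where the $s_i$ have no common zero. Let $Z_k\subset\Q_d\times_BF_k$ be the closed locus where $s$ vanishes at $x_1,\ldots,x_k$. Twisting $L$ by $-\sum x_i$ gives an $\bbS_k$-equivariant isomorphism
\begin{equation}\label{eqn:Zk}
Z_k\cong\Q_{d-k}\times_BF_k.
\end{equation}

\begin{lem}\label{lem:koszul}
There is a spectral sequence of mixed Hodge structures
\[ E_1^{k,j}=H^j_c(Z_k)^{\sgn}\Longrightarrow H_c^{k+j}(\M(d)). \]
Moreover, for any complex $\calK$ of mixed Hodge modules on $\Q_d$, the group $H^i(\M(d),\calK)$ is built from the local cohomology groups
\[ H^{i+3k}_{Z_k}(\Q_d\times_BF_k,\calK)^{\sgn}(k),\qquad 0\leq k\leq d. \]
\end{lem}

\begin{proof}
Let $f_k:Z_k\to\Q_d$ be the projection. The map $f_1$ is finite, and the stalk of $\calF=f_{1*}\QQ$ at a quasimap is the space of functions on its set of base points. Exterior multiplication by the constant function $1$ gives a sequence
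\[ 0\to\jmath_!\QQ\to\QQ\to\calF\to\Lambda^2\calF\to\cdots\to\Lambda^d\calF\to0, \]
which is exact on stalks. Alternating functions vanish on diagonals, so $\Lambda^k\calF=(f_{k!}\QQ)^{\sgn}$. All the objects and arrows lift to the derived category of mixed Hodge modules. The sequence is exact there for the $t$-structure lifting the ordinary one on sheaves \cite[4.6]{Saito}.

Applying $R\Gamma_c$ proves the first claim. For the second, apply $R\mathrm{Hom}(-,\calK)$. The first term gives $R\Gamma(\M(d),\calK)$. Since $F_k\to B$ is smooth of relative dimension $k$,
\[ R\mathrm{Hom}(f_{k!}\QQ[-k],\calK)=R\Gamma(Z_k,f_k^!\calK)[k]=R\Gamma_{Z_k}(\Q_d\times_BF_k,\calK)(k)[3k].\qedhere \]
\end{proof}

The next lemma will convert instability in the Hodge filtration into instability in a given degree.

\begin{lem}\label{lem:degree}
Let $d\geq2g-1$. If $(p,q)$ occurs in $H^i(\M(d))$, then $i\leq2p+b+g$.
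\end{lem}

\begin{proof}
Suppose that $(p',q')$ occurs in $H^{i'}_c(\M(d))$. By Lemmas \ref{lem:koszul} and \ref{lem:sign} and Leray--Hirsch, it occurs in some $H^j_c(W_{d-k,h},\V_a)(-c)$ with $a\leq k$ and $i'=k+j+a+2c$. By \eqref{eqn:deligne},
\[ 2p'\leq 2a+j+\dim W_{d-k,h}+2c\leq i'+b+g. \]
Now apply Poincar\'e duality, with $p=D(d)-p'$ and $i=2D(d)-i'$.
\end{proof}

\section{Power maps}\label{sec:power}

Fix $d\geq2g-1$ and $m\geq2$. The morphism $\Phi_m$ extends to
\[ \Phi:\Q_d\to\Q_{md},\qquad (L,[s_0:\cdots:s_r])\mapsto(L^{\otimes m},[s_0^m:\cdots:s_r^m]), \]
and $\Phi^{-1}(\M(md))=\M(d)$. We mark objects attached to the degree $md$ with a prime. The preimage of $Z_k'$ in $\Q_d\times_BF_k$ is set-theoretically $Z_k$. So if we put
\[ A_k^i:=H^{i+3k}_{Z_k}(\Q_d\times_BF_k)^{\sgn}(k), \]
then pullback gives a map $\phi_k:A_k'\to A_k$ of graded mixed Hodge structures. We fix $k\geq0$, put $e=d-k$, and estimate the kernel and cokernel of $\phi_k$.

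\begin{defn}
A graded mixed Hodge structure $H^\bullet$ has \emph{level $c$} if every type $(p,q)$ occurring in $H^i$ satisfies
\[ i\geq2c-1,\qquad p+q\geq2c+k-1,\qquad \min(p,q)\geq c. \]
An integer $c$ is \emph{admissible} if $c\geq P$ and $2(c-P)+k\geq\ell+1$.
\end{defn}

Having level $c$ implies having every smaller level, and is preserved by subquotients and extensions. If $k\geq\ell+1$, that is, if $e\leq 2g-2$, then every $c\geq P$ is admissible. By Lemma \ref{lem:sign}, for any $Y\to B$ and any integer $D$,
\begin{equation}\label{eqn:level}
\big(H_c^{2D-k-\bullet}(Y\times_BF_k)^{\sgn}\big)^\vee(-D)\quad\text{has level }D-k-\dim Y.
\end{equation}

Using \eqref{eqn:Zk}, decompose $Z_k=Z_k^{sp}\sqcup Z_k^\circ$ according to $\Q_e=\Q_e^{sp}\sqcup\Q_e^\circ$. This gives an exact sequence
\begin{equation}\label{eqn:excision}
A_k^{sp}\to A_k\to A_k^\circ.
\end{equation}
Here $A_k^{sp}$ is defined with supports in $Z_k^{sp}$, and $A_k^\circ$ with supports in $Z_k^\circ$ on the complement of $Z_k^{sp}$.

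\begin{lem}\label{lem:levels}
$A_k^\circ$ has level $rk$, and $A_k^{sp}$ has level $P(d)$. The latter vanishes unless $k\geq\ell+1$.
\end{lem}

\begin{proof}
The stack $\Q_d\times_BF_k$ is smooth of dimension $D(d)+k$. By Poincar\'e duality, the two groups have the form \eqref{eqn:level}, with $D=D(d)$ and $Y=\Q_e^\circ$ or $Y=\Q_e^{sp}$. We have $D(d)-k-D(e)=rk$ and
\[ D(d)-k-\big(b+e+(r-1)g+1\big)=r(d-2g+1)+g-1, \]
so the levels follow from Lemma \ref{lem:martens}. Finally, $\Q_e^{sp}$ is empty for $e>2g-2$.
\end{proof}

\begin{prop}\label{prop:columns}
The cokernel of $\phi_k$ has an admissible level. The kernel of $\phi_k$ has an admissible level that is at least $P+1$.
\end{prop}

\begin{proof}
Suppose first that $e<g$, so that $k\geq\ell+g$. Then $A_k^\circ=0$, so $A_k$ has level $P$. By Lemma \ref{lem:levels} in degree $md$, the group $A_k'$ has level $\min(rk,P(md))\geq P+1$. Both levels are admissible, which proves the claim in this case.

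Now suppose that $e\geq g$, and let $\psi:A_k'\to A_k^\circ$ be $\phi_k$ followed by restriction. Then $\ker\phi_k\subset\ker\psi$. By \eqref{eqn:excision}, $\coker\phi_k$ is built from $\coker\psi$ and $A_k^{sp}$. In view of Lemma \ref{lem:levels}, it suffices to prove the proposition for $\psi$.

\smallskip\noindent\textbf{Thom classes.}
Since $md-k\geq d+g>2g-2$, the locus $Z_k'$ has no special part. At a point of $Z_k^\circ$ we have $h^1(L(-\sum x_i))=0$, so the evaluation map $H^0(L)\to\bigoplus_iL|_{x_i}$ is surjective. In local trivializations, the $(r+1)k$ functions $s_j(x_i)$ are therefore normal coordinates to $Z_k^\circ$. The same holds for $Z_k'$, and in compatible trivializations $\Phi$ pulls each normal coordinate back to the $m$th power of the corresponding one. Hence the Thom class of $Z'_k$ pulls back to $m^{(r+1)k}$ times that of $Z_k^\circ$. Up to this nonzero scalar, $\psi$ is the pullback
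\[ H^{\bullet-(2r-1)k}(Z_k')^{\sgn}(-rk)\to H^{\bullet-(2r-1)k}(Z_k^\circ)^{\sgn}(-rk). \]

\smallskip\noindent\textbf{Projective bundles.}
Put $T=\Pic^d\times_BF_k$ and $T'=\Pic^{md}\times_BF_k$. Let $T^\circ\subset T$ be the locus where $h^1(L(-\sum x_i))=0$. Then $Z_k^\circ\to T^\circ$ is a $\P^{N-1}$-bundle, where $N=(r+1)(e+1-g)$, and $Z_k'\to T'$ is a $\P^{N'-1}$-bundle with $N'\geq N$. The map $\Phi$ covers the map $T\to T'$ given by $L\mapsto L^{\otimes m}$. On fibers over $F_k$ this is an isogeny up to translation, so it induces an isomorphism on cohomology.

Let $\eta\in H^2(Z_k')$ be the pullback of the first Chern class of the relative tangent bundle of $\Q_{md}\to\Pic^{md}$. It is $\bbS_k$-invariant, and it restricts to a nonzero multiple of the hyperplane class on the fibers over $T'$. The same is true of $\Phi^*\eta$ over $T^\circ$, because $\Phi$ is given on fibers by polynomials of degree $m$. Leray--Hirsch, applied with these two classes, gives
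\[ A_k'=\bigoplus_{0\leq a<N'}G_a(T'),\qquad A_k^\circ=\bigoplus_{0\leq a<N}G_a(T^\circ), \]
where $G_a(X):=H^{\bullet-(2r-1)k-2a}(X)^{\sgn}(-rk-a)$. The restriction $\psi_0$ of $\psi$ to the summands with $a<N$ is the direct sum of the maps $G_a(T')\cong G_a(T)\to G_a(T^\circ)$. Thus $\coker\psi$ is a quotient of $\coker\psi_0$, and $\ker\psi$ is built from $\ker\psi_0$ and the $G_a(T')$ with $a\geq N$.

\smallskip\noindent\textbf{The summands with $a\geq N$.}
By Poincar\'e duality and \eqref{eqn:level}, $G_a(T')$ has level $rk+a$. For $a\geq N$ it therefore has level $c=rk+N$, and
\[ c-P=(r-1)g+e-g+2\geq2,\qquad 2(c-P)+k\geq d-g+2\geq\ell+1. \]
So $c$ is admissible and exceeds $P$.

\smallskip\noindent\textbf{The map $\psi_0$.}
If $e>2g-2$, then $T^\circ=T$ and $\psi_0$ is an isomorphism. Otherwise $k\geq\ell+1$. Twisting by $-\sum x_i$ identifies $T\smallsetminus T^\circ$ with $Y\times_BF_k$, where $Y=\{h^1>0\}\subset\Pic^e$ has codimension $e-g+2$. Define $\Gamma_a$ in the same way as $G_a(T)$, but with supports in $T\smallsetminus T^\circ$. By duality and \eqref{eqn:level}, it has level
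\[ rk+a+e-g+2\geq(r-1)k+d-g+2\geq(r-1)\ell+\ell+g+1=P+2. \]
The kernel of $\psi_0$ is a quotient of $\bigoplus_a\Gamma_a^\bullet$, and its cokernel embeds in $\bigoplus_a\Gamma_a^{\bullet+1}$. Both therefore have the admissible level $P+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The case $m=1$ is trivial. For $m\geq2$, apply Lemma \ref{lem:koszul} on $\Q_{md}$ to
\[ \calK=\mathrm{Cone}(\QQ\to R\Phi_*\QQ)[-1]. \]
We have $H^i(\M(md),\calK)=H^i(\Phi_m)$. By base change, this group is built from the kernels of the $\phi_k$ in degree $i$ and their cokernels in degree $i-1$. By Proposition \ref{prop:columns}, a type $(p,q)$ occurring in either satisfies $\min(p,q)\geq P$ and $p+q\geq2P+\ell$. For the kernels we have $i\geq2(P+1)-1$, and for the cokernels $i-1\geq2P-1$. This proves \eqref{eqn:bounds}.

The bounds increase with $d$, so they hold for both $\Phi_{d'}:\M(d)\to\M(dd')$ and $\Phi_d:\M(d')\to\M(dd')$. The isomorphisms now follow from \eqref{eqn:relative} and the exactness of $W_w$ and $\Gr_F^p$.
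\end{proof}

\section{Symmetric powers and virtual Hodge numbers}\label{sec:virtual}

For $Y\to B$, put $\se(Y,\V_a)=\sum_j(-1)^j[H^j_c(Y,\V_a)]$ and
\[ \langle Y\rangle:=\sum_{a\geq0}\se(Y,\V_a)\,t^a. \]

\begin{prop}\label{prop:formula}
The series $(1-\bbL^{r+1}t)\sum_{d\geq0}\se(\M(d))t^d$, whose coefficient of $t^{d+1}$ is $\Delta_d$, equals
\begin{equation}\label{eqn:formula}
(1-\bbL t)\Bigg(\se(\P^r)\langle\Pic^0\rangle t^g+(1-t)(1-\bbL^{r+1}t)\sum_{e=0}^{2g-2}\ \sum_{h>h_e}\ \sum_{j=(r+1)h_e}^{(r+1)h-1}\bbL^j\langle W_{e,h}\rangle t^e\Bigg).
\end{equation}
\end{prop}

\begin{proof}
Taking Euler characteristics in Lemmas \ref{lem:koszul} and \ref{lem:sign} gives
\[ \se(\M(d))=\sum_k\big(\se(\Q_{d-k},\V_k)-(1+\bbL)\se(\Q_{d-k},\V_{k-1})+\bbL\,\se(\Q_{d-k},\V_{k-2})\big). \]
Thus $\sum_d\se(\M(d))t^d=(1-t)(1-\bbL t)\sum_e\langle\Q_e\rangle t^e$. Stratifying $\Pic^e$, we obtain
\[ \langle\Q_e\rangle=\se(\P^{(r+1)h_e-1})\langle\Pic^e\rangle+\sum_{h>h_e}\ \sum_{j=(r+1)h_e}^{(r+1)h-1}\bbL^j\langle W_{e,h}\rangle, \]
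where $\P^{-1}=\varnothing$. The higher direct images of $\QQ$ under $\Pic^e\to B$ are the $\Lambda^i\V$, so $\langle\Pic^e\rangle=\langle\Pic^0\rangle$. It remains to observe that
\[ \sum_{e\geq g}\se(\P^{(r+1)(e+1-g)-1})t^e=\frac{\se(\P^r)\,t^g}{(1-t)(1-\bbL^{r+1}t)}.\qedhere \]
\end{proof}

Expand \eqref{eqn:formula} as a finite sum of terms $\pm\bbL^j\langle Y\rangle t^f$ with $Y$ nonempty. To such a term attach the integers
\[ \alpha:=j+\dim Y-b-f,\qquad\beta:=2\alpha+f. \]
The term contributes $\pm\bbL^j\se(Y,\V_{d+1-f})$ to $\Delta_d$. By \eqref{eqn:deligne}, the types in this contribution satisfy
\begin{equation}\label{eqn:alphabeta}
p,q\leq d+1+b+\alpha,\qquad p+q\leq d+1+2b+\beta.
\end{equation}
Put $\alpha_0:=r(g+1)-g+1=\kappa-1-b$ and $\beta_0:=2\alpha_0+2g$.

\begin{lem}\label{lem:terms}
Every term has $\alpha\leq\alpha_0$ and $\beta\leq\beta_0$.
\begin{enumerate}
\item The only term with $\beta=\beta_0$ is $\bbL^{(r+1)(g+1)}\langle B\rangle t^{2g}$.
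\item The terms with $\alpha=\alpha_0$ are those of
\[ -(1-\bbL t)\,\bbL^{(r+1)(h_e+2)-1}\langle W_{e,h_e+1}\rangle\,t^{e+1}, \]
where $e=2g-2$ if $r\geq2$, and $0\leq e\leq2g-2$ if $r=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:martens}, a summand $\bbL^j\langle W_{e,h}\rangle t^e$ of the triple sum has
\[ \alpha\leq(r-1)h+1\leq(r-1)g+1=\alpha_0-r. \]
The first inequality is an equality exactly when $h=h_e+1$ and $j=(r+1)h-1$. The second is an equality exactly when $r=1$ or $h=g$, and $h=g$ forces $e=2g-2$. It follows that $\beta\leq\beta_0-2r-2$, with equality only for the summand $\bbL^{(r+1)g-1}\langle W_{2g-2,g}\rangle t^{2g-2}$. Here $W_{2g-2,g}\cong B$ is the canonical section.

Multiplication by $t$, $\bbL t$ and $\bbL^{r+1}t$ changes $(\alpha,\beta)$ by $(-1,-1)$, $(0,1)$ and $(r,2r+1)$, respectively. This proves the claims for the terms coming from the triple sum. The terms involving $\Pic^0$ have $\alpha\leq r<\alpha_0$ and $\beta\leq2r+g+1<\beta_0$.
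\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eqn:alphabeta} and Lemma \ref{lem:terms}, the class $\Delta_d\in K_0(\mathsf{MHS};\bbS_n)$ involves only types with $p,q\leq d+1+b+\alpha_0=d+\kappa$ and $p+q\leq d+1+2b+\beta_0=d+2\kappa+2g-1$.
\end{proof}

For $d\geq2g-1$, Poincar\'e duality translates between Theorems \ref{thm:A} and \ref{thm:B} by way of the identity
\begin{equation}\label{eqn:dictionary}
D(d+1)=D(d)+r+1=P(d)+d+\kappa.
\end{equation}

\begin{rem}\label{rem:10}
Theorems \ref{thm:A} and \ref{thm:B} also hold for $(g,n)=(1,0)$ and $d\geq1$. Indeed, $\M_{1,1}(\P^r,d)$ is the universal curve over the smooth stack $\M_{1,0}(\P^r,d)$, and $\Phi_m$ pulls back one universal curve to the other. Hence $H^*(\Phi_m)$ for $n=0$ injects into $H^*(\Phi_m)$ for $n=1$: a left inverse is given, up to a scalar, by multiplying with the hyperplane class and integrating over the fibers. This proves Theorem \ref{thm:A}, and Theorem \ref{thm:B} follows from \eqref{eqn:dictionary}.
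\end{rem}

\section{The Hodge bundle and optimality}\label{sec:optimal}

Let $\N=\M_g$ and $\Nbar=\Mbar_g$ if $g\geq2$, and let $\N=\M_{1,1}$ and $\Nbar=\Mbar_{1,1}$ if $g=1$. Let $\E$ be the Hodge bundle on $\Nbar$. We recall two standard formulas.

First, let $\overline Y\to\Nbar$ be a morphism from a smooth proper Deligne--Mumford stack with projective coarse space. Let $\partial\subset\overline Y$ be a normal crossings divisor whose complement $Y$ maps to $\N$. Then $\V$ has unipotent local monodromy, and the Hodge-graded pieces of its canonical extension are $\E^\vee$ and $\E$, in degrees $0$ and $1$. For any Schur functor $S$, the degeneration of the logarithmic Hodge--de Rham spectral sequence \cite{Saito} gives
\begin{equation}\label{eqn:logdR}
\sum_i(-1)^i\chi_u\big(H^i(Y,S(\V))\big)=\sum_j(-u)^j\chi\big(\overline Y,\Omega^j(\log\partial)\otimes S(\E^\vee\oplus u\E)\big),
\end{equation}
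where on the right $u$ also records the degree in $\E$.

Second, let $U$ be a vector bundle on such a stack $\overline Y$. The Riemann--Roch formula of Kawasaki \cite{Kawasaki,Toen} reads
\begin{equation}\label{eqn:kawasaki}
\chi(\overline Y,U)=\int_{I\overline Y}\frac{\mathrm{ch}_\sigma(U)}{\mathrm{ch}_\sigma(\lambda_{-1}\nu^\vee)}\,\mathrm{td}(I\overline Y).
\end{equation}
Here $I\overline Y$ is the inertia stack of pairs $(y,\sigma)$ with $\sigma\in\mathrm{Aut}(y)$, and $\nu$ is the normal bundle of $I\overline Y\to\overline Y$. The class $\mathrm{ch}_\sigma(U)=\sum_\zeta\zeta\,\mathrm{ch}(U_\zeta)$ is summed over the eigenbundles of $\sigma$. If $U$ has Chern roots $z_i$ with eigenvalues $\zeta_i$, then
\begin{equation}\label{eqn:chsym}
\sum_{a\geq0}\mathrm{ch}_\sigma(\Sym^aU)\,t^a=\prod_i\big(1-t\zeta_i\exp(z_i)\big)^{-1}.
\end{equation}
The $z_i$ are nilpotent, so this is a rational function of $t$, with poles only at the roots of unity $\zeta_i^{-1}$.

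\begin{proof}[Proof of Proposition \ref{prop:E}]
By Proposition \ref{prop:formula}, it suffices to show that each $\chi_u\langle Y\rangle$ is rational. After stratifying, we may assume that $Y$ is smooth and connected. Resolution of singularities then provides a compactification $\overline Y$ as above. By Poincar\'e duality, $\chi_u(\se(Y,\V_a))$ is $u^{\dim Y+a}$ times the value of \eqref{eqn:logdR} at $u^{-1}$, with $S=\Sym^a$. Now apply \eqref{eqn:kawasaki}, and \eqref{eqn:chsym} for $\E$ and $\E^\vee$.
\end{proof}

\subsection{Eigenvalues of order $6g$}
Put $\xi=\exp(2\pi i/6g)$ and $\rho=\xi^g$.

\begin{lem}\label{lem:tails}
Let $\sigma$ be an automorphism of a stable curve $C$ of genus $g\geq2$, with eigenvalue $\xi$ on $H^0(C,\omega_C)$. Then the dual graph of $C$ is a tree, whose leaves are $g$ elliptic tails. These are permuted cyclically by $\sigma$, and $\sigma^g$ acts on the one-forms of each by $\rho$. There are finitely many such pairs $(C,\sigma)$.
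\end{lem}

\begin{proof}
The space $H^0(C,\omega_C)$ is an extension of the first homology of the dual graph by the holomorphic one-forms on the normalization. On the edges, of which there are at most $3g-3$, the automorphism acts by a signed permutation. Its eigenvalues there have order at most $6g-6$. So $\xi$ comes from an orbit of $a$ components of some geometric genus $h\geq1$, and $\xi^a$ is an eigenvalue of $\sigma^a$ on the one-forms of one of them. The order of $\xi^a$ is at most $4h+2$. For $h\geq2$ this is Wiman's bound on the order of an automorphism (see \cite{Harvey}), and for $h=1$ it is elementary. Therefore
\[ 6g\leq a(4h+2)\leq6ah\leq6g, \]
which forces $h=1$ and $a=g$. The graph is then a tree, and all other components are rational. By stability the leaves are elliptic, and by transitivity all elliptic components are leaves. Each has an automorphism of order six fixing its node, so it has $j$-invariant $0$.

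It remains to see that the rational components have no moduli. Root the tree at its center, which is a vertex or the midpoint of an edge, and is fixed by $\sigma$. Since $\sigma$ is transitive on leaves, the stabilizer of a rational component in $\langle\sigma\rangle$ is transitive on its outward nodes. There are at least two of these, and the stabilizer fixes the inward node if there is one. It acts on $\P^1$ through a finite cyclic group. So in a suitable coordinate the outward nodes form a group of roots of unity, and the inward node is $\infty$.
\end{proof}

\begin{prop}\label{prop:pole}
Let $R(t)$ be a polynomial with integer coefficients in $t$ and the classes $\Lambda^i\E^\vee$. Let $\overline R(t)\in\C[t]$ be obtained by replacing $\Lambda^i\E^\vee$ by the trace of $\Lambda^i\sigma_0$, where $\sigma_0$ is a $g\times g$ matrix with $\det(1-t\sigma_0)=1-\rho^{-1}t^g$. If $\overline R(\xi)\neq0$, then the coefficients of
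\[ X(t):=\sum_{a\geq0}\chi\big(\Nbar,R(t)\otimes\Sym^a\E^\vee\big)\,t^a \]
are nonzero along some infinite arithmetic progression.
\end{prop}

\begin{proof}
By \eqref{eqn:kawasaki} and \eqref{eqn:chsym}, $X(t)$ is rational, with poles only at roots of unity. Its coefficients are therefore eventually given by a quasi-polynomial, which is nonzero as soon as $X$ has a pole. We show that $t=\xi$ is a pole.

Only the components of $I\Nbar$ on which $\sigma$ has eigenvalue $\xi$ on $\E$ can contribute to this pole. They are isolated points, by Lemma \ref{lem:tails} if $g\geq2$ and directly if $g=1$. At each of them $\det(1-t\sigma\mid\E^\vee)=1-\rho^{-1}t^g$. Their total contribution to $X(t)$ is
\[ \frac{\gamma\,\overline R(t)}{1-\rho^{-1}t^g},\qquad\text{where}\quad \gamma=\sum_{(C,\sigma)}\frac{1}{|\mathrm{Aut}(C,\sigma)|\,\det(1-\sigma\mid T_C^*\Nbar)}. \]
We must show that $\gamma\neq0$. For $g\leq2$ there is exactly one pair $(C,\sigma)$ up to isomorphism, so this is clear.

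Let $g\geq3$. Choose one of the $g$ tails, and number the others by applying powers of $\sigma$. Removing the tails leaves a point $y\in\Mbar_{0,g}$ fixed by the cyclic permutation $\tau$ of the markings. Conversely, each fixed point $y$ arises from a unique pair $(C,\sigma)$ with a chosen tail, up to isomorphism, and the automorphism group of this datum has order $6$.

The space $T_C^*\Mbar_g$ has a $\sigma$-stable filtration with three pieces: $T_y^*\Mbar_{0,g}$, a sum of $g$ lines for the moduli of the tails, and a sum of $g$ lines for the smoothings of their nodes. Each set of $g$ lines is permuted cyclically. The automorphism $\sigma^g$ is trivial on the rational part of $C$, so it acts on the two sets by $\rho^2$ and $\rho$, respectively. Hence
\[ \gamma=\frac{1}{6g(1-\rho)(1-\rho^2)}\sum_{\tau y=y}\frac{1}{\det(1-\tau\mid T_y^*\Mbar_{0,g})}. \]
By the holomorphic Lefschetz formula, the last sum is the alternating trace of $\tau$ on $H^*(\Mbar_{0,g},\mathcal O)$. This equals $1$, because $\Mbar_{0,g}$ is a smooth projective rational variety.
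\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of part (1)]
Let $d=2g-1$. By Lemma \ref{lem:terms}(1), the part of $\Delta_d$ of weight $d+2\kappa+2g-1$ is the top-weight part of $\bbL^{(r+1)(g+1)}\se(B)$, which is $\bbL^{d+\kappa}$. This proves the first claim.

By \eqref{eqn:dictionary} and duality, the multiplicity of $(P,P)$ in the Euler characteristic of $H^*(\M(d+1))$ exceeds that for $H^*(\M(d))$ by one. Since $md\geq d+1$ and $P<P(d+1)$, Theorem \ref{thm:A} allows us to replace $d+1$ by $md$. So $(P,P)$ occurs in $H^i(\Phi_m)$ for some even $i$, and $i\geq2P$ by \eqref{eqn:bounds}. Both stacks are smooth, so by \eqref{eqn:relative} the weights of $H^i(\Phi_m)$ are at least $i-1$. Thus $i=2P$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $c_d$ be the coefficient of $u^{d+\kappa}$ in $\chi_u(\Delta_d)$. By \eqref{eqn:alphabeta}, only the terms in Lemma \ref{lem:terms}(2) contribute to it. Such a term $\pm\bbL^j\langle Y\rangle t^f$ contributes $\pm\theta(Y,d+1-f)$, where $\theta(Y,a)$ denotes the coefficient of $u^{\dim Y+a}$ in $\chi_u(\se(Y,\V_a))$.

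By \eqref{eqn:deligne}, removing a closed substack of smaller dimension from $Y$ does not change $\theta(Y,a)$. Put $n'=b-\dim\N$ and $e^*=\min(e,2g-2-e)$. By Lemma \ref{lem:martens}, we may replace $W_{e,h_e+1}$ by the smooth projective family $Y\to\N$ with fibers $C^{n'}\times\Sym^{e^*}C$. By duality, $\theta(Y,a)$ is then the Euler characteristic of $\Gr_F^0H^*(Y,\V_a)$.

We compute this with the Leray spectral sequence over $\N$. The cohomology of $\Sym^{e^*}C$ is the graded symmetric power of $H^*(C)$. Summands containing a factor $H^2(C)=\QQ(-1)$ contribute nothing to $\Gr_F^0$. The remaining summands of the direct image have class $(1-\V)^{n'}\sum_{i\leq e^*}(-1)^i\Lambda^i\V$. Setting $u=0$ in \eqref{eqn:logdR} for $\N\subset\Nbar$ gives
\[ \theta(W_{e,h_e+1},a)=\chi\Big(\Nbar,\ (1-\E^\vee)^{n'}\sum_{i=0}^{e^*}(-1)^i\Lambda^i\E^\vee\otimes\Sym^a\E^\vee\Big). \]
So $c_d$ is the coefficient of $t^{d+1}$ in the series $X(t)$ of Proposition \ref{prop:pole}, for
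\[ R(t)=-t(1-t)(1-\E^\vee)^{n'}\sum_et^e\sum_{i=0}^{e^*}(-1)^i\Lambda^i\E^\vee, \]
with $e$ as in Lemma \ref{lem:terms}(2). The trace of $\Lambda^i\sigma_0$ vanishes for $0<i<g$, and $e^*<g$. Hence
\[ \overline R(t)=-t(1-t)(1-\operatorname{tr}\sigma_0)^{n'}\cdot\begin{cases}t^{2g-2}&\text{if }r\geq2,\\ 1+t+\cdots+t^{2g-2}&\text{if }r=1.\end{cases} \]
Here $\operatorname{tr}\sigma_0$ is $0$ if $g\geq2$, and $\xi^{-1}$ if $g=1$. Since $\xi^{2g-1}\neq1$, we have $\overline R(\xi)\neq0$.

Therefore $c_d\neq0$ for all $d$ in an infinite arithmetic progression, which we may take to consist of integers $d\geq2g-1$. For such $d$, the equality \eqref{eqn:virtual} fails at some $(d+\kappa,q)$. By \eqref{eqn:dictionary} and duality,
\[ c_d=\sum_i(-1)^i\Big(\dim\Gr_F^{P}H^i(\M(d+1);\C)-\dim\Gr_F^{P}H^i(\M(d);\C)\Big). \]
Some summand is nonzero, and Lemma \ref{lem:degree} shows that it has $i\leq2P+b+g=2P+4g-3+n$.
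\end{proof}

\section{Low genus calculations}

Let $g\in\{1,2\}$, so that $\dim\N=2g-1$. Write $\V_\lambda$ for the irreducible symplectic local system on $\N$ with highest weight $\lambda$, regarded as a variation of Hodge structure of weight $|\lambda|$.

\begin{lem}\label{lem:lowgenus}
If $a>|\lambda|$, then $H^*_c(\N,\V_\lambda\otimes\V_a)$ has weights at most $|\lambda|+a+2g-1$.
\end{lem}

\begin{proof}
For $g=1$, the local system has no coinvariants, so $H^2_c$ vanishes and the claim follows.

For $g=2$, the stack $\M_2$ is the complement of $[\mathcal A_1^2/\bbS_2]$ in the moduli stack $\mathcal A_2$ of principally polarized abelian surfaces. By the excision sequence, it suffices to show that $H^j_c$ vanishes for $j>3$ on each of these two stacks. The constituents of $\V_\lambda\otimes\V_a$ are Tate twists of systems $\V_\mu$ with $\mu_1-\mu_2\geq a-|\lambda|>0$. For such $\mu$, Petersen \cite[Theorem 2.1]{Petersen} proved that $H^j_c(\mathcal A_2,\V_\mu)=0$ for $j>3$. On $\mathcal A_1^2$, the system $\V_a$ restricts to $\bigoplus_i\V_i\boxtimes\V_{a-i}$. As $a>|\lambda|$, it shares no constituent with $\V_\lambda$. The tensor product thus has no coinvariants, and $H^4_c$ vanishes.
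\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $g\leq2$, each stack $Y$ in \eqref{eqn:formula} is one of $B$, $\calC$ and $\Pic^0$. Its compactly supported direct image on $\N$ has a class that is a product of factors of the form $1-\V+\bbL-i$, with $i$ an integer, and $\sum_i(-1)^i\Lambda^i\V$. This class is $\bbL^{\dim Y-\dim\N}$ plus a finite combination of Tate twists of systems $\V_\lambda$, all of smaller weight.

By Lemma \ref{lem:lowgenus}, for large $a$ the weights of $\se(Y,\V_a)$ are at most $2\dim Y+a-(2g-1)$. For large $d$, the weight bound in \eqref{eqn:alphabeta} therefore drops by $2g-1$ for every term. So $\Delta_d$ has weights at most $d+2\kappa$. By Lemma \ref{lem:terms}(1), its part of weight exactly $d+2\kappa$ agrees with that of
\[ \bbL^{(r+1)(g+1)+b-\dim\N}\,\se(\N,\V_\ell)=\bbL^\kappa\,\se(\N,\V_\ell). \]
The class $\se(\N,\V_\ell)$ has weights at most $\ell+2g-1=d$, so its only possible type with $p=d$ is $(d,0)$. By duality and \eqref{eqn:logdR}, the multiplicity of this type is $\chi(\Nbar,\Sym^\ell\E^\vee)$. By Proposition \ref{prop:pole} with $R=1$, it is nonzero for infinitely many $\ell$.
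\end{proof}

\begin{thebibliography}{BMSY25}

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Aum25]{Aumonier} A. Aumonier, \emph{Families of algebraic and continuous maps to $\P^m$}, arXiv:2504.10643.

\bibitem[Ban19]{Banerjee} O. Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial spaces}, arXiv:1909.00458.

\bibitem[BMSY25]{BMSY} Y. Bae, D. Maulik, J. Shen, and Q. Yin, \emph{The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves}, preprint, 2025.

\bibitem[Del74]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[FW16]{FW} B. Farb and J. Wolfson, \emph{Topology and arithmetic of resultants, I}, New York J. Math. \textbf{22} (2016), 801--821.

\bibitem[GM93]{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. \textbf{89} (1993), 45--80.

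\bibitem[GP06]{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of $\Mbar_{0,n}(r,d)$}, J. Algebraic Geom. \textbf{15} (2006), 709--732.

\bibitem[Har66]{Harvey} W. J. Harvey, \emph{Cyclic groups of automorphisms of a compact Riemann surface}, Quart. J. Math. Oxford \textbf{17} (1966), 86--97.

\bibitem[Kaw79]{Kawasaki} T. Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[KM97]{KM} S. Kallel and R. J. Milgram, \emph{The geometry of the space of holomorphic maps from a Riemann surface to a complex projective space}, J. Differential Geom. \textbf{47} (1997), 321--375.

\bibitem[KS26]{KS} S. Kannan and T. D. Song, \emph{Virtual Hodge numbers of $\M_{g,n}(\P^r,d)$: stability and calculations}, arXiv:2601.07981.

\bibitem[Lee00]{Lee} Y.-P. Lee, \emph{Orbifold Euler characteristics of universal cotangent line bundles on $\overline{M}_{1,n}$}, arXiv:math/0005217.

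\bibitem[Mar15]{Maruyama} T. Maruyama, \emph{Height zeta functions of projective bundles}, arXiv:1511.09266.

\bibitem[Pet15]{Petersen} D. Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. \textbf{275} (2015), 39--61.

\bibitem[Sai90]{Saito} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Seg79]{Segal} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979), 39--72.

\bibitem[To\"e99]{Toen} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford}, $K$-Theory \textbf{18} (1999), 33--76.

\bibitem[Wan92]{Wan} D. Wan, \emph{Heights and zeta functions in function fields}, in: The arithmetic of function fields, de Gruyter, 1992, 455--463.

\end{thebibliography}

\end{document}
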